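\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathbf 1}
\newcommand{\Err}{\mathcal E_\alpha}
\newcommand{\Kol}{\mathcal K}
\newcommand{\sg}{\varsigma}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal rates for the conditional coverage of leave-one-out prediction intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
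\maketitle

\begin{abstract}
We determine how fast the coverage probability of the leave-one-out prediction interval, given the training sample, approaches its nominal level. Suppose that deleting one observation moves a prediction by more than $\eps$ with probability at most $\nu$. For responses with a bounded conditional density, the worst case expected coverage error is of exact order $n^{-1/2}+\eps+\sqrt\nu$. A version of the upper bound holds for every distribution and every algorithm. For least squares, the LASSO and ridge regularized $M$-estimators we obtain the rate $n^{-1/2}$ in settings where the number $p$ of variables is proportional to $n$. For least squares with Gaussian design and $\log n\le p<n$, we obtain the sharp rate $(n-p)^{-1/2}$ without moment or smoothness conditions on the errors. If coverage is required at all levels simultaneously, then $\eps$ must be replaced by $\eps\log(1/\eps)$.
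\end{abstract}

\section{Introduction}

A fitted model is typically used for many forecasts, so the relevant coverage probability of a prediction interval is the one conditional on the training sample. \citet{SL16} showed that an interval built from leave-one-out residuals has asymptotically correct conditional coverage in linear models with many variables. Their theorem requires a stable estimator, an estimation error whose norm has a non-random limit, and conditions that yield a limit law for the prediction error. They asked for a rate of convergence, and they cautioned that dependence among the residuals might rule out a fast one.

The qualitative theory has since been extended considerably. \citet{SL23} treat general stable algorithms when the response has a conditional density. \citet{ALS} assume only stability and stochastically bounded prediction errors, and slightly widen the interval if there is no density. \citet{BCRT} bound the marginal coverage under stability and introduce the jackknife+. That interval has no conditional guarantee in general \citep{BB}, but has one for stable algorithms (\citealp{LB}; see also \citealp{PX}). The finite sample bounds of \citet{SL23} and \citet{LB} measure stability by the expected, possibly truncated, change of a prediction. In regression with $p$ proportional to $n$, deleting one observation causes a change of order $n^{-1/2}$. As we show below, no bound based on this expectation alone can then be better than $n^{-1/4}$.

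Here we find the optimal bound in terms of the $(\eps,\nu)$-stability of \citet{BCRT}. We also show that standard high-dimensional estimators attain the rate $n^{-1/2}$, which is the rate for an independent validation sample of size $n$.

Our variance calculation starts from the leave-two-out comparison used by \citet{SL16}, which has a long history in the stability literature \citep{DW,BE}. For uniformly stable losses, \citet{FV} showed that the variance is quadratic in the stability coefficient \citep[see also][]{BKZ}. That result does not apply here, because the indicator of a residual exceeding a threshold is not a uniformly stable loss, and because the threshold depends on the data. For simultaneous coverage we adapt the random fixed point method of \citet{NN} and combine it with a theorem of \citet{CS}. The corresponding lower bound borrows the use of rare extreme Rademacher features from \citet{De}.

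\subsection{The interval and its coverage error}

Let $z_i=(x_i,y_i)$, $i=0,\dots,n$, be i.i.d., where $y_i$ is real and $x_i$ takes values in an arbitrary measurable space. An algorithm turns the training sample $T=(z_1,\dots,z_n)$ into a predictor $\hat\mu$, and the sample without $z_i$ into $\hat\mu_{(i)}$. In linear regression, $\hat\mu(x)=x'\hat\beta$. Write $\tilde F_n$ for the empirical distribution function of the residuals $\tilde u_i=y_i-\hat\mu_{(i)}(x_i)$, and put $\tilde q_a=\inf\{t:\tilde F_n(t)\ge a\}$. The leave-one-out interval is
\[
PI_\alpha=\big[\hat\mu(x_0)+\tilde q_{\alpha/2},\ \hat\mu(x_0)+\tilde q_{1-\alpha/2}\big].
\]
With $F(t)=\P(y_0-\hat\mu(x_0)\le t\mid T)$, we study
\[
\Err=\E\big|\P(y_0\in PI_\alpha\mid T)-(1-\alpha)\big|
\qquad\text{and}\qquad
\Kol=\E\|\tilde F_n-F\|_\infty .
\]
The first quantity is the one that \citet{SL16} show to vanish. The second controls all levels at once: if $F$ is continuous, then $\|\tilde F_n-F\|_\infty=\sup_{0<a<1}|F(\tilde q_a)-a|$.

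Section~\ref{sec:main} contains the general upper and lower bounds, Section~\ref{sec:est} treats specific estimators, and Section~\ref{sec:concl} lists what remains open. All proofs are in the appendix.

\section{Main results}\label{sec:main}

Throughout, $n\ge3$, and the algorithm is measurable and symmetric in the observations (see Remark~\ref{rem:sym}). The letters $c,C$ denote positive universal constants, and $c_\alpha,C_\alpha$ denote positive constants depending only on $\alpha$. Their values may change between occurrences. Define
\begin{gather*}
\Delta=\hat\mu(x_0)-\hat\mu_{(1)}(x_0),\qquad \nu(\eps)=\P(|\Delta|>\eps),\\
Q(\eps)=\sup_{t\in\R}\P\big(|y_0-\hat\mu_{(1)}(x_0)-t|\le\eps\mid T\big).
\end{gather*}
Thus $\nu$ measures stability, and $Q$ is the concentration function of the prediction error. Some of the statements use the following condition.

\begin{itemize}
\item[\textbf{(D)}] Given $x_0$, the response $y_0$ has a Lebesgue density bounded by a constant $B$.
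\end{itemize}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and $\eps\ge0$.
\begin{enumerate}
\item[(i)] For every distribution of the data and every algorithm,
\[
\Err\le C\Big(n^{-1/2}+\sqrt{\E[Q(\eps)^2]}+\sqrt{\nu(\eps)}\Big).
\]
\item[(ii)] Under (D),
\begin{equation}\label{eq:main}
\Err\le C\Big(n^{-1/2}+B\eps+\sqrt{\E\big[(1\wedge B|\Delta|)\,\I\{|\Delta|>\eps\}\big]}\Big).
\end{equation}
\item[(iii)] Let $PI_\alpha^\gamma$ be $PI_\alpha$ extended by $\gamma>0$ at both ends. For every distribution of the data, $\E[(1-\alpha-\P(y_0\in PI^\gamma_\alpha\mid T))_+]$ is bounded by the right-hand side of \eqref{eq:main} with $B=1/\gamma$.
\item[(iv)] For all $n$ and all $\eps,\nu\in[0,1]$, there are a linear model with one regressor, satisfying (D) with $B=1$, and an estimator with $\nu(\eps)\le\nu$, such that
\[
\Err\ge c_\alpha\big(n^{-1/2}+\eps+\sqrt\nu\big).
\]
Likewise, for $q\ge1$ and $\eta\in[0,1]$, there are such a model and an estimator with $\E|\Delta|^q\le\eta^q$ and $\Err\ge c_\alpha(n^{-1/2}+\eta^{q/(q+1)})$.
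\end{enumerate}
\end{theorem}

Parts (ii) and (iv) identify $n^{-1/2}+\eps+\sqrt\nu$ as the worst case order of the coverage error, for the whole range of the three parameters. They also settle the question for moment stability. If $\eta=B(\E|\Delta|^q)^{1/q}$, then the choice $B\eps=\eta^{q/(q+1)}$ in \eqref{eq:main} gives
\[
\Err\le C\big(n^{-1/2}+\eta^{q/(q+1)}\big),
\]
and the exponent is optimal for every $q\ge1$. The case $q=1$ is the $n^{-1/4}$ barrier mentioned in the introduction. The upper bounds involve neither the dimension nor, unlike those of \citet{SL23} and \citet{ALS}, the size of the prediction error.

The Dvoretzky--Kiefer--Wolfowitz inequality suggests that the same rate should hold for all levels simultaneously. This is false, and the next result gives the correct dependence on $n$ and $\eps$.

\begin{theorem}\label{thm:unif}
\begin{enumerate}
\item[(i)] Under (D), and for $0<B\eps\le1/8$,
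\[
\Kol\le C\Big(n^{-1/2}+B\eps\log\frac1{B\eps}+\nu(\eps)^{1/3}\Big).
\]
\item[(ii)] For all $n$ and $0<\eps\le1/8$, there are a linear model satisfying (D) with $B=1$ and an estimator with $|\Delta|\le\eps$, such that $\Kol\ge c\,(n^{-1/2}+\eps\log(1/\eps))$.
\end{enumerate}
\end{theorem}

To compare with \citet{SL16}, consider their model
\begin{equation}\label{eq:model}
y_i=\beta'x_i+\sigma u_i,\qquad x_i=\Sigma^{1/2}l_iv_i\in\R^{p},\qquad p=p_n .
\end{equation}
Here $\sigma>0$, $\Sigma$ is positive definite, and $u_i,l_i,v_i$ are independent. The entries of $v_i$ are i.i.d.\ with mean zero, variance one and a finite fourth moment, $\E[l_i^2]=1$, and $|l_i|\ge l_*>0$. The laws of $u_i$, $l_i$ and $v_{ij}$ do not depend on $n$. Put $b_n=\Sigma^{1/2}(\hat\beta-\beta)/\sigma$.

\begin{corollary}\label{cor}
In the model \eqref{eq:model}, suppose that $\|\Sigma^{1/2}(\hat\beta-\hat\beta_{(1)})\|_2/\sigma=o_\P(1)$ and that one of the following holds:
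\begin{enumerate}
\item[(a)] $u_0$ has a continuous distribution function;
\item[(b)] $1/\|b_n\|_2=O_\P(1)$, and either $v_0$ is Gaussian or $\|b_n\|_\infty/\|b_n\|_2=o_\P(1)$.
\end{enumerate}
Then $\Err\to0$, uniformly over any parameter sets on which these assumptions hold uniformly.
\end{corollary}

This contains both validity statements of Theorem~2.1 in \citet{SL16}. The norm $\|b_n\|_2$ no longer has to converge or even to stay bounded.

\begin{remark}\label{rem:sym}
Symmetry is no restriction. Append independent uniform labels to the features, and sort every sample by its labels before running the algorithm. The new algorithm is symmetric and has the same $\Err$ and $\Kol$. The expectations in our bounds then become averages over the deleted index.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main}(i) also holds for the jackknife+, whose endpoints are the empirical $\alpha/2$ and $1-\alpha/2$ quantiles of $\hat\mu_{(i)}(x_0)+\tilde u_i$. We argue as in \citet{BCRT}, with $\kappa=\sqrt{\nu(\eps)}$. By Markov's inequality, with probability at least $1-\kappa$, at most $\kappa n$ of the $\hat\mu_{(i)}(x_0)$ differ from $\hat\mu(x_0)$ by more than $\eps$. The endpoint of level $a$ then lies in $\hat\mu(x_0)+[\tilde q_{a-\kappa}-\eps,\tilde q_{a+\kappa}+\eps]$, where quantiles of levels outside $(0,1)$ are read as $\pm\infty$. The claim follows from \eqref{eq:single} below, because $F$ gives mass at most $2Q(\eps)+\P(|\Delta|>\eps\mid T)$ to any interval of length $\eps$.
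\end{remark}

\section{Assumptions on the estimator}\label{sec:est}

\subsection{Discussion of the assumptions}

The linear dependence on $\eps$ in Theorem~\ref{thm:main} has a simple explanation. Fix a threshold $t$, and take $B=1$ and $|\Delta|\le\eps$. Including $z_2$ in the fit moves the first residual across $t$ with probability of order $\eps$. Using only this fact leads to a variance of order $1/n+\eps$ for $\tilde F_n(t)$. However, a contribution to the covariance requires that $z_1$ also moves the second residual across $t$. Both residuals must then lie near $t$ in a fit that uses neither observation. In that fit they are conditionally independent, so this has probability of order $\eps^2$.

The proof carries this out on the scale of ranks, which takes care of the random threshold and makes boundedness assumptions unnecessary. It also shows that an observation may have more influence if its own residual is far from the threshold (Proposition~\ref{prop:key}). This refinement is why the next two results contain no logarithmic factors, even though $\Delta$ is unbounded.

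\subsection{Examples}

Let $\rho:\R\to[0,\infty)$ be convex, and let $g$ be a penalty that is not changed when observations are deleted. Let $\hat\beta_k$ be a minimizer, chosen measurably and symmetrically, of
\[
H_k(b)=\sum_{i=1}^k\rho(y_i-x_i'b)+g(b).
\]
Fix a norm $\|\cdot\|$ on $\R^p$. Let $\lambda_k\ge0$ be the largest number such that $H_k(b)-H_k(\hat\beta_k)\ge\lambda_k\|b-\hat\beta_k\|^2$ for all $b$, and let $L_k=\E[\rho(y_0-x_0'\hat\beta_k)\mid T]$. The true model need not be linear.

\begin{proposition}\label{prop:M}
Assume (D). Let $\zeta\ge0$ be a random variable with $\P(|x_0'b|>t)\le\P(\zeta>t)$ for all $t\ge0$ and $\|b\|\le1$. Then the interval based on $\hat\beta_n$ satisfies
\[
\Err^2\le C_\alpha\Big(\frac1n+\max_{k\in\{n-2,n-1\}}\E\Big[1\wedge\frac{B^2\,\E[\zeta^2]\,L_k}{\lambda_k}\Big]\Big),
\]
where the fraction is read as $\infty$ if $\lambda_k=0$.
\end{proposition}

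If $\E(x_0'b)^4\le M^2$ for $\|b\|\le1$, then we may take $\P(\zeta>t)=1\wedge M^2t^{-4}$, so that $\E[\zeta^2]=2M$.

As a first example, let $\rho(t)\le1+t^2$ and $g(b)=n\lambda\|b\|_2^2+g_0(b)$, where $g_0\ge0$ is convex with $g_0(0)=0$. This covers ridge regression, the elastic net, and ridge regularized Huber and quantile regression. For the Euclidean norm we have $\lambda_k\ge n\lambda$. Moreover, $H_k(\hat\beta_k)\le H_k(0)$ gives $\E\|\hat\beta_k\|_2^2\le(1+\E y_0^2)/\lambda$, which bounds $\E L_k$. Hence $\Err=O(n^{-1/2})$ \emph{in every dimension}, with a constant depending only on $\alpha$, $B$, $M$, $\lambda$ and $\E y_0^2$.

Next, consider least squares in the model \eqref{eq:model} with $p\le\kappa n$, where $\kappa<1$ is fixed, and let $u_0$ have mean zero, variance one and a bounded density. Use the norm $\|\Sigma^{1/2}b\|_2$ and $\zeta=|l_0|\zeta'$, where $\zeta'$ is independent of $l_0$ and is constructed as above for $v_0$. \citet{Ti} shows that a $k\times p$ matrix with i.i.d.\ non-degenerate entries, with $k/p\ge\delta>1$ and $k$ large, has smallest singular value at least $c_1\sqrt k$ with probability at least $1-e^{-c_1k}$. Here $c_1>0$ depends only on $\delta$ and the law of the entries. On this event, $\lambda_k\ge l_*^2c_1^2k$, and the $k\times p$ design matrix $X$ satisfies
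\[
\E[L_k\mid X]=\sigma^2\big(1+\trace\Sigma(X'X)^{-1}\big)\le\sigma^2(1+p/\lambda_k).
\]
Since $B$ is proportional to $1/\sigma$, we get $\Err=O(n^{-1/2})$ uniformly in $\beta$, $\sigma$ and $\Sigma$.

In this setting the same rate holds for the LASSO, $g(b)=\theta\|b\|_1$, whenever $\theta=O(\sigma\sqrt{n\lambda_{\min}(\Sigma)})$. No sparsity is needed. Indeed, a convex penalty preserves the lower bound on $\lambda_k$. The optimality conditions give $\|2X'X(\hat\beta_k-\hat\beta_k^{LS})\|_2\le\theta\sqrt p$, so that $\|\Sigma^{1/2}(\hat\beta_k-\hat\beta_k^{LS})\|_2=O(\sigma)$ on the event above.

For a Gaussian design we can let $p/n$ tend to one and drop the conditions on the errors.

\begin{theorem}\label{thm:OLS}
Consider least squares in the model $y_i=\beta'x_i+\sigma u_i$, where $x_i\sim\mathcal N(0,\Sigma)$ is independent of $u_i$ and $\Sigma$ is positive definite.
\begin{enumerate}
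\item[(i)] If $\log n\le p<n$, then for every distribution of $u_0$,
\[
\Err\le C_\alpha\big((n-p)^{-1/2}+\P(u_0=0)^{n/2-1}\big).
\]
\item[(ii)] If $u_0\sim\mathcal N(0,1)$, $1\le p<n$ and $\alpha<1/2$, then $\Err\ge c_\alpha(n-p)^{-1/2}$.
\end{enumerate}
\end{theorem}

The errors in part (i) may be discrete and need not have any moments. The second term accounts for noiseless samples: if $u_0=0$ almost surely, the coverage equals one. For Gaussian errors, $\alpha<1/2$ and $\log n\le p<n$, we conclude that $\Err\to0$ if and only if $n-p\to\infty$.

\section{Concluding remarks}\label{sec:concl}

For the estimators of Section~\ref{sec:est}, in the regimes where the rate $n^{-1/2}$ was obtained, the dependence among leave-one-out residuals costs only a constant factor in coverage accuracy. Sample splitting, which \citet{SL16} considered as a route to fast rates, therefore gives no better rate there.

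For a fixed level, Theorem~\ref{thm:main} is sharp in $n$, $\eps$ and $\nu$. For simultaneous coverage, the bounds of Theorem~\ref{thm:unif} match whenever $\nu(\eps)^{1/3}$ is dominated by the other two terms, in particular for uniformly stable algorithms. We have not been able to decide whether $\nu(\eps)^{1/3}$ can be replaced by $\nu(\eps)^{1/2}$ there. We also do not know whether the condition $p\ge\log n$ in Theorem~\ref{thm:OLS}(i) is needed.

\appendix

\section{Proofs of main results}

We write $\P_0$ and $\E_0$ for integration over $z_0$ with all other variables held fixed. A distribution function and its measure are denoted by the same letter.

\subsection{Proof of Theorem~\ref{thm:main}}

To break ties, attach to each observation an independent variable $\xi$, uniform on $[0,1]$, which the algorithm ignores. Let $\mu$ be a predictor whose error $y_0-\mu(x_0)$ has distribution function $G$. The \emph{rank} of an observation $z=(x,y,\xi)$ with residual $r=y-\mu(x)$ is
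\[
U_\mu(z)=(1-\xi)G(r-)+\xi G(r).
\]
If $z$ is independent of $\mu$, then its rank is uniform on $[0,1]$, given $\mu$.

An \emph{update} is a triple $(\mu,z,\mu^+)$, independent of $z_0$, where $\mu$ and $\mu^+$ are random predictors and $z=(x,y,\xi)$ is an observation independent of $\mu$. One may think of $\mu^+$ as the result of adding $z$ to the fit. Let $G$ and $G^+$ be the distribution functions under $\P_0$ of $r=y_0-\mu(x_0)$ and $r^+=y_0-\mu^+(x_0)$. Let $I$ be the closed interval with endpoints $r$ and $r^+$. For $a\in(0,1)$, put
\begin{gather*}
R=y-\mu(x),\qquad W=U_\mu(z),\qquad w=|W-a|,\\
\theta_a=\sup_{t\in\R}\P_0\big(t\in I,\ G(I)\ge w/2\big),\qquad \chi(a)=\E[\theta_a].
\end{gather*}
Thus $\theta_a$ is the largest mass carried across a point by those moves that are long compared with the distance of $W$ from $a$. The following lemma is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:move}
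Let $V=U_\mu(z_0)$, $V^+=U_{\mu^+}(z_0)$ and $s>0$.
\begin{enumerate}
\item[(a)] $\P_0\big(\I\{V\le a\}\ne\I\{V^+\le a\},\ |V-a|\ge w\big)\le2\theta_a$.
\item[(b)] If $W\le a$ and $G^+(R)\ge a+s$, or if $W\ge a$ and $G^+(R-)\le a-s$, then $\theta_a\ge s$.
\end{enumerate}
\end{lemma}

\subsubsection{Accuracy of the leave-one-out quantiles}

\begin{proposition}\label{prop:key}
Let $\mu^\circ$ be any predictor computed from $z_3,\dots,z_n$ and independent auxiliary variables. Let $\chi_1$ and $\chi_2$ belong to the updates $(\hat\mu_{(1)},z_1,\hat\mu)$ and $(\mu^\circ,z_2,\hat\mu_{(1)})$, and put
\[
\Lambda^2=\frac1{4n}+\sup_{0<a<1}\big(\chi_1(a)+4\chi_2(a)\big).
\]
Then $\Err\le17\Lambda$. If the supremum is restricted to $a\in[\alpha/4,1-\alpha/4]$, then $\Err\le33\Lambda/\alpha$.
\end{proposition}

\begin{proof}
Put $U_i=U_{\hat\mu_{(i)}}(z_i)$ and $g_i=\I\{U_i\le a\}-a$. For $i=1,2$, put $V_i=U_{\mu^\circ}(z_i)$ and $g_i^\circ=\I\{V_i\le a\}-a$. Both $g_i$ and $g_i^\circ$ integrate to zero over $z_i$. Since $g_2^\circ$ does not depend on $z_1$, and $g_1^\circ$ does not depend on $z_2$, the products $g_1g_2^\circ$, $g_1^\circ g_2$ and $g_1^\circ g_2^\circ$ have mean zero. Therefore
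\begin{align*}
\E[g_1g_2]=\E[(g_1-g_1^\circ)(g_2-g_2^\circ)]
&\le\P(g_1\ne g_1^\circ,\ g_2\ne g_2^\circ)\\
&\le2\,\P(g_1\ne g_1^\circ,\ |V_1-a|\ge|V_2-a|)\le4\chi_2(a).
\end{align*}
The second inequality uses the symmetry between $z_1$ and $z_2$. The third is Lemma~\ref{lem:move}(a), with $z_1$ in the role of $z_0$. By exchangeability, $\bar g=n^{-1}\sum_ig_i$ satisfies $\E[\bar g^2]\le1/(4n)+4\chi_2(a)$.

Let $\gamma\in(0,1)$ and $0<s\le1-\gamma$, and take $a=\gamma+2s/3$. Let $f$ be the fraction of indices with $U_i\le a$ and $F(\tilde u_i)\ge a+s/3$. Lemma~\ref{lem:move}(b) gives $\E f\le3\chi_1(a)/s$. At most $\gamma n$ residuals are smaller than $\tilde q_\gamma$. Hence $F(\tilde q_\gamma)\ge\gamma+s$ implies $a+\bar g\le\gamma+f$, so that $f\ge s/3$ or $\bar g\le-s/3$. By Markov's inequality,
\[
\P\big(F(\tilde q_\gamma)\ge\gamma+s\big)\le\frac9{s^2}\Big(\chi_1(a)+\frac1{4n}+4\chi_2(a)\Big).
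\]
For $s>1-\gamma$ the probability is zero. At most $(1-\gamma)n$ residuals exceed $\tilde q_\gamma$, so the reflected argument, with $a=\gamma-2s/3$, gives the same bound for $\P(F(\tilde q_\gamma-)\le\gamma-s)$. Thus $D_\gamma=\max\{F(\tilde q_\gamma)-\gamma,\ \gamma-F(\tilde q_\gamma-)\}$ satisfies
\begin{equation}\label{eq:single}
\P(D_\gamma\ge s)\le18\Lambda^2/s^2\qquad\text{and}\qquad\E D_\gamma\le2\sqrt{18}\,\Lambda .
\end{equation}
The conditional coverage is $F(\tilde q_{1-\alpha/2})-F(\tilde q_{\alpha/2}-)$, so $\Err\le\E D_{\alpha/2}+\E D_{1-\alpha/2}\le17\Lambda$.

With the restricted supremum, the tail bound still holds at these two levels for $s\le3\alpha/8$. Using monotonicity for larger $s$, we get $\Err\le17\Lambda+(16\Lambda/\alpha)^2$. Since $\Err\le1$, the second claim follows.
\end{proof}

\subsubsection{The upper bounds}

Let $z'$ be a new independent observation, and train $\mu^\circ$ on $(z',z_3,\dots,z_n)$. Then $\mu^\circ$ has the same law as $\hat\mu_{(1)}$. Comparing both with the predictor trained on $(z',z_2,\dots,z_n)$ gives
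\begin{equation}\label{eq:two}
|\mu^\circ(x_0)-\hat\mu_{(1)}(x_0)|\le|\Delta'|+|\Delta''|,
\end{equation}
where $\Delta'$ and $\Delta''$ are each distributed as $\Delta$.

For (i), consider any update, and let $Q_\mu(h)=\sup_tG([t-h,t+h])$. If $|r-r^+|\le h$ and $t\in I$, then $|r-t|\le h$ and $G(I)\le Q_\mu(h)$. Hence
\[
\theta_a\le\P_0(|r-r^+|>h)+Q_\mu(h)\,\I\{w\le2Q_\mu(h)\}.
\]
As $W$ is uniform given $\mu$, it follows that $\chi(a)\le\P(|r-r^+|>h)+4\E[Q_\mu(h)^2]$. Take $h=2\eps$, and use \eqref{eq:two} and $Q(2\eps)\le2Q(\eps)$. Both $\chi_1(a)$ and $\chi_2(a)$ are then at most $2\nu(\eps)+16\E[Q(\eps)^2]$, and Proposition~\ref{prop:key} gives (i).

For (ii), let $Z=1\wedge B|r-r^+|$, which does not depend on $y_0$. Condition (D) gives $G(I)\le Z$ and $\P_0(t\in I\mid x_0)\le Z$. Therefore
\begin{equation}\label{eq:thetaD}
\theta_a\le\E_0\big[Z\,\I\{2Z\ge w\}\big],
\end{equation}
and so $\chi(a)\le4h^2+\E[Z\I\{Z>h\}]$ for every $h\ge0$. For both of our updates, $Z$ is at most twice the maximum of two variables distributed as $1\wedge B|\Delta|$. With $h=2B\eps$ we obtain
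\[
\chi_j(a)\le16B^2\eps^2+4\,\E\big[(1\wedge B|\Delta|)\I\{|\Delta|>\eps\}\big],\qquad j=1,2,
\]
which proves (ii).

For (iii), let $y_i^*$ be $y_i$ plus independent noise, uniform on $[0,\gamma]$. Regard $(x_i,y_i)$ as the feature and $y_i^*$ as the response, and keep all predictors as they are. Then $\Delta$ is unchanged, and (D) holds with $B=1/\gamma$. The new quantiles lie in $[\tilde q_a,\tilde q_a+\gamma]$. So whenever the new interval covers $y_0^*$, we have $y_0\in PI_\alpha^\gamma$. Now apply (ii).

\subsubsection{The lower bound}

Let $y_i$ be uniform on $[0,1]$ and independent of $x_i$, so that $\beta=0$ and $B=1$. For the estimator $\hat\beta=0$, the conditional coverage is a difference of two uniform order statistics. Its error has a positive mean for each $n$ and, multiplied by $\sqrt n$, is asymptotically the modulus of a $\mathcal N(0,\alpha(1-\alpha))$ variable. Hence $\Err\ge c_\alpha n^{-1/2}$, with $\Delta=0$.

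The other terms come from a parity construction; related modular constructions appear in \citet{BB}. Let $a=1-\alpha/2$, $h_\alpha=\min(\alpha,1-\alpha)/2$, $0<h\le h_\alpha$ and $0<\tau\le1$. Let $x_i$ equal $1$ and $-1$ with probability $\tau/2$ each, and $0$ otherwise. Put
\[
J=(a-h/2,\,a+h/2],\qquad N_\pm=\#\{i:x_i=\pm1,\ y_i\in J\},
\]
and define $\hat\beta=h(\I\{N_+\text{ odd}\}-\I\{N_-\text{ odd}\})$. Then $|\Delta|$ equals $h$ with probability $\tau^2h$, and is zero otherwise.

Both counts are even with probability $\{1+2(1-\tau h)^n+(1-2\tau h)^n\}/4\ge1/4$. In that case $\hat\beta=0$, and $\tilde u_i$ equals
\[
u_i^*=y_i-h\,\I\{x_i\ne0,\ y_i\in J\}.
\]
The $u_i^*$ are i.i.d. Their distribution function equals $t$ on $[0,\alpha/2]$ and is at least $t+\tau h/2$ on $[a-h/2,a]$. Put $k=\tau h/8$, and suppose that $nk^2\ge2$. By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Ma}, the empirical distribution function of the $u_i^*$ deviates from the true one by less than $k$ everywhere, with probability at least $1-2e^{-2nk^2}\ge7/8$. So with probability at least $1/8$, we have $\hat\beta=0$, $\tilde q_a\le a-3k$ and $\tilde q_{\alpha/2}\ge\alpha/2-k$. The coverage is then at most $1-\alpha-2k$, and therefore $\Err\ge\tau h/32$.

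If $nk^2<2$, then $\tau h\le Cn^{-1/2}$. In all cases, one of the two estimators has $\Err\ge c_\alpha(n^{-1/2}+\tau h)$. Part (iv) follows by choosing $(h,\tau)$ as $(h_\alpha\eps,1)$, $(h_\alpha,\sqrt\nu)$ or $(h_\alpha\eta^{q/(q+1)},1)$, and by using $\hat\beta=0$ if this gives $\tau h=0$. \qed

\subsection{Proof of Theorem~\ref{thm:unif}}

\subsubsection{The upper bound}

Call a function on $\{-1,1\}^m$ $\omega$-Lipschitz if it changes by at most $\omega$ along every edge of the cube. The next lemma is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:cube}
Let $0<\omega\le1/2$, and let $u_i^+,u_i^-:\{-1,1\}^m\to[0,1]$, $i\le m$, be $\omega$-Lipschitz. For $\sg$ uniform on the cube, put $U_i=u_i^{\sg_i}(\sg)$ and $U_i'=u_i^{-\sg_i}(\sg)$. Let $D$ and $D'$ be the Kolmogorov distances of the empirical distributions of $(U_i)$ and $(U_i')$ from the uniform distribution. Then
\[
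\E D\le C\big(\E D'+m^{-1/2}+\omega\log(1/\omega)\big).
\]
\end{lemma}

We also use the following theorem of \citet{CS}, which is their analysis of the edge tester for the Lipschitz property. \emph{If $f:\{-1,1\}^m\to\R$ changes by more than $\omega$ along a fraction $\delta$ of the edges, then $f$ agrees with an $\omega$-Lipschitz function $\bar f$ outside a fraction $Cm\delta$ of the vertices.} We can choose $\bar f$ measurably in $f$. To do so, take the first largest set $S$ on which $f$ is $\omega$-Lipschitz for the Hamming distance $d_H$, and put $\bar f=\min_{\sg\in S}\{f(\sg)+\omega d_H(\cdot,\sg)\}$.

Write $\nu=\nu(\eps)$ and fix $m\le n$. Let $\tilde F_{[m]}$ be the empirical distribution function of $\tilde u_1,\dots,\tilde u_m$. Averaging over subsets of size $m$ gives $\Kol\le\E\|\tilde F_{[m]}-F\|_\infty$. Take independent observations $z_i^+,z_i^-$, $i\le m$, and realize the training sample as
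\[
T(\sg)=(z_1^{\sg_1},\dots,z_m^{\sg_m},z_{m+1},\dots,z_n).
\]
With predictors computed from $T(\sg)$, define
\[
f_x(\sg)=\hat\mu(x),\qquad r_i^\pm(\sg)=y_i^\pm-\hat\mu_{(i)}(x_i^\pm).
\]
Along a given edge, each of $f_{x_0}$ and $r_i^\pm$ changes by more than $2\eps$ with probability at most $2\nu$. For $f_{x_0}$, compare the two samples with their intersection. For $r_i^\pm$, the two reduced samples either coincide or can be compared with their union, as in \eqref{eq:two}. Let $\bar f_x$ and $\bar r_i^\pm$ be the $2\eps$-Lipschitz modifications. At the random vertex $\sg$, each of $\bar f_{x_0}$ and $\bar r_i^\pm$ differs from the original with probability at most $Cm\nu$.

Put $\bar F_\sg(t)=\P_0(y_0-\bar f_{x_0}(\sg)\le t)$, so that $\E\|\bar F_\sg-F\|_\infty\le Cm\nu$. By (D), this function is $B$-Lipschitz in $t$ and $2B\eps$-Lipschitz in $\sg$. Hence Lemma~\ref{lem:cube} applies, given the observations, to $u_i^\pm(\sg)=\bar F_\sg(\bar r_i^\pm(\sg))$ with $\omega=4B\eps$. Since $\bar F_\sg$ is continuous, $D$ is the Kolmogorov distance between $\bar F_\sg$ and the empirical distribution of the $\bar r_i^{\sg_i}(\sg)$, and similarly for $D'$. In particular,
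\[
\E\|\tilde F_{[m]}-F\|_\infty\le\E D+Cm\nu .
\]

Given $\sg$ and $T(\sg)$, the residuals $r_i^{-\sg_i}(\sg)$ of the unused observations are independent, with distribution functions $F_{(i)}(t)=\P_0(y_0-\hat\mu_{(i)}(x_0)\le t)$. By symmetrization and Doob's inequality, their empirical distribution function has expected distance at most $Cm^{-1/2}$ from the average of the $F_{(i)}$. Also, $\E\|F_{(i)}-F\|_\infty\le B\eps+\nu$. Thus $\E D'\le C(m^{-1/2}+B\eps+m\nu)$, and altogether
\[
\Kol\le C\Big(m^{-1/2}+B\eps\log\frac1{B\eps}+m\nu\Big).
\]
Now take $m=\min(n,\lceil\nu^{-2/3}\rceil)$.

\subsubsection{The lower bound}

Again let $y_i$ be uniform on $[0,1]$ and independent of $x_i$. The estimator $\hat\beta=0$ has $\Kol\ge cn^{-1/2}$. It therefore suffices to construct an estimator with
\begin{equation}\label{eq:goal}
\Kol\ge c\,\eps\log(1/\eps)-Cn^{-1/2}
\end{equation}
for $1/n\le\eps\le\eps_0$, where $\eps_0$ is a small universal constant. Indeed, $\eps\log(1/\eps)\le Cn^{-1/2}$ if $\eps<1/n$, and any $\eps>\eps_0$ may be replaced by $\eps_0$. Put
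\[
K=\lfloor\eps^{-1/3}\rfloor,\qquad \bar N=n/K,\qquad d=\lceil e^{\bar N/10}\rceil,\qquad g=\Big\lfloor\frac{\log K}{2\log11}\Big\rfloor .
\]
Let $x_i=(x_{i,kl})_{k\le K,\,l\le d}$ have independent Rademacher entries. Divide $[0,1]$ into $K$ cells of equal length. Let $N_k$ count the observations with $y_i$ in cell $k$, and let $S_{kl}$ count those among them with $x_{i,kl}=1$. Define
\[
\hat\beta_{kl}=\eps\min\Big\{g,\ \big(S_{kl}-\max_{l'\ne l}S_{kl'}\big)_+\Big\}.
\]
Each block $k$ has at most one non-zero coefficient. Deleting an observation affects one block and changes each difference of counts by at most one, so it cannot replace a strict leader by another strict leader. Hence $\|\hat\beta-\hat\beta_{(i)}\|_1\le\eps$, and $|\Delta|\le\eps$. All predictions are bounded by $\eps gK\le1/(2K)$.

By Chebyshev's inequality, all $N_k$ lie in $[\bar N/2,2\bar N]$ with probability at least $1-4K^2/n\ge1-4\eps^{1/3}$. Condition on cell memberships with this property. The $S_{kl}$ are then independent binomial variables. Fix $k$, let $S\sim\mathrm{Bin}(N_k,1/2)$, and let $j_0$ be the smallest integer with $\P(S>j_0)\le1/d$. Since $\bar N\ge\eps^{-2/3}$ is large, Hoeffding's inequality and Stirling's formula give
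\[
\P(S>0.85N_k)\le e^{-0.245N_k}\le1/d<e^{-0.03N_k}\le\P(S>0.6N_k).
\]
So $j_0\ge0.6N_k$ and $j_0+g\le0.9N_k$. For $j\le0.9N_k$ we have $\P(S=j+1)\ge\P(S=j)/10$, and hence $\P(S\ge j+1)\ge\P(S\ge j)/11$. It follows that $\P(S\ge j_0+g)\ge11^{-g}/d$. Therefore, with probability at least $11^{-g}(1-1/d)^{d-1}\ge K^{-1/2}/e$, one count in block $k$ is at least $j_0+g$ and all others are at most $j_0$. The blocks are conditionally independent. So with overall probability at least $1/2$, there is a pair $(k,l)$ with
\begin{equation}\label{eq:pair}
N_k\ge\bar N/2,\qquad S_{kl}\ge0.6N_k,\qquad\hat\beta_{kl}=\eps g .
\end{equation}

Let $\mathcal A$ be generated by the cell memberships and, for each $i$, by the block of $x_i$ that belongs to the cell of $y_i$. Then $\hat\beta$, all $\hat\beta_{(i)}$ and the event \eqref{eq:pair} are $\mathcal A$-measurable. Given $\mathcal A$, the $y_i$ are uniform on their cells, and the remaining blocks of the $x_i$ are centered and independent of them. Take the first pair satisfying \eqref{eq:pair}, and let $t$ be the midpoint of cell $k$. The bound on the predictions gives $F(t)=t+\E_0[x_0'\hat\beta]=t$. It also gives $\I\{\tilde u_i\le t\}=\I\{y_i\le t\}$ almost surely if $y_i$ is outside cell $k$. If $y_i$ is in cell $k$, then
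\[
\E\big[\I\{\tilde u_i\le t\}-\I\{y_i\le t\}\mid\mathcal A\big]=K\,\E[x_i'\hat\beta_{(i)}\mid\mathcal A]\ge K\eps\,(gx_{i,kl}-1).
\]
Let $G_n$ be the empirical distribution function of the $y_i$. Summing over $i$, we find
\[
\E[\tilde F_n(t)-G_n(t)\mid\mathcal A]\ge\frac{KN_k}{n}\,\eps\,(g/5-1)\ge c\,\eps\log(1/\eps).
\]
Since $\E\sup_{0\le s\le1}|G_n(s)-s|\le Cn^{-1/2}$, this proves \eqref{eq:goal}. \qed

\subsection{Proof of Corollary~\ref{cor}}

Fix any sequence of parameters, and measure responses in units of $\sigma$. Since $\E[\Delta^2\mid T]=o_\P(1)$, we have $\nu(\eps)\to0$ for each $\eps>0$. Moreover,
\[
Q(\eps)\le\P_0(|\Delta|>\eps)+\sup_t\P_0(|u_0-l_0b_n'v_0-t|\le2\eps).
\]
Under (a), the supremum is at most $\sup_t\P(|u_0-t|\le2\eps)$, which vanishes as $\eps\to0$. Under (b), condition on $(l_0,u_0)$. The Berry--Esseen theorem then bounds the supremum by
\[
\frac{C\eps}{l_*\|b_n\|_2}+C\,\E|v_{01}|^3\,\frac{\|b_n\|_\infty}{\|b_n\|_2},
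\]
and the second term is absent for Gaussian $v_0$. In Theorem~\ref{thm:main}(i), let $n\to\infty$ and then $\eps\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:M}}\label{sec:proofM}

We use the second claim of Proposition~\ref{prop:key}, with $\mu^\circ$ trained on $z_3,\dots,z_n$. After relabeling, both updates pass from $\hat\beta_k$ to $\hat\beta_{k+1}$, where $k\in\{n-2,n-1\}$. Let $a\in[\alpha/4,1-\alpha/4]$, and call the added observation \emph{central} if $W\in[\alpha/8,1-\alpha/8]$. A non-central observation has $w\ge\alpha/8$, while a central one satisfies
\begin{equation}\label{eq:central}
\P_0(r\le R)\ge\alpha/8\qquad\text{and}\qquad\P_0(r\ge R)\ge\alpha/8 .
\end{equation}

Condition on the first $k$ observations, and assume $\lambda_k>0$ and $L_k<\infty$. As in the stability argument of \citet{BE}, we compare the two objectives. From $H_{k+1}(\hat\beta_{k+1})\le H_{k+1}(\hat\beta_k)$ and $\rho\ge0$, we get
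\[
\lambda_k\|\hat\beta_{k+1}-\hat\beta_k\|^2\le H_k(\hat\beta_{k+1})-H_k(\hat\beta_k)\le\rho(R).
\]
Put $\tau^2=B^2\rho(R)/\lambda_k$. By \eqref{eq:thetaD}, $\theta_a\le\E_\zeta[\tau\zeta\,\I\{2\tau\zeta\ge w\}]$, where $\E_\zeta$ integrates over an independent $\zeta$.

By convexity, $\rho\ge\rho(R)$ on one of the two half-lines ending at $R$. In the central case, \eqref{eq:central} therefore gives $\tau^2\le\tau_0^2:=8B^2L_k/(\alpha\lambda_k)$. As $W$ is uniform, this case contributes at most $4\tau_0^2\E[\zeta^2]$ to the conditional mean of $\theta_a$. In the non-central case, $\theta_a\le2\tau^2\E[\zeta^2]/w\le16\tau^2\E[\zeta^2]/\alpha$, and $\tau^2$ has conditional mean $B^2L_k/\lambda_k$. In total, the conditional mean of $\theta_a$ is at most $48B^2\E[\zeta^2]L_k/(\alpha\lambda_k)$. It is also at most one, and the result follows. \qed

\subsection{Proof of Theorem~\ref{thm:OLS}}

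By equivariance, assume $\beta=0$, $\sigma=1$ and $\Sigma=I_p$. Put $m=n-p$.

\subsubsection{The upper bound}

We may assume $m\ge10$, so that $p\ge3$. Use the updates, the levels $a$ and the terminology of Section~\ref{sec:proofM}. Let $X$ and $u$ be the design matrix and error vector of the first $k$ observations. Write $S=X'X$ and $b=S^{-1}X'u$. The added observation has regressor $x$, error $u_*$ and residual $R=u_*-x'b$. It changes the estimate by
\[
d=\frac{S^{-1}x}{1+x'S^{-1}x}\,R .
\]

We first bound $\eta=\|d\|_2/\|b\|_2$. By rotation invariance, the law of $\|b\|_2/\|u\|_2$ is the same for every fixed $u\ne0$, so we may compute it with a standard Gaussian $u$. In that case $\|u\|_2^2\sim\chi_k^2$ and $\|b\|_2^2\sim\chi_p^2/\chi_{k-p+1}^2$. Next, rotate $x$ onto the first coordinate axis, and regress the first column of $X$ on the others. The residual sum of squares is $s_1\sim\chi^2_{k-p+1}$, and the coefficient vector $\gamma$ has $\|\gamma\|_2^2\sim\chi^2_{p-1}/\chi^2_{k-p+2}$. The first column of $S^{-1}$ is $(1,-\gamma')'/s_1$, so
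\[
\|d\|_2^2=R^2\,\frac{\|x\|_2^2\,(1+\|\gamma\|_2^2)}{(s_1+\|x\|_2^2)^2}.
\]
For a universal $C$, Chernoff's bound gives $\P(\chi_j^2\notin[j/C,Cj])\le2e^{-j}$. All degrees of freedom above are at least $\log m-1$. Hence, outside an event of probability at most $C/m+\P(u_0=0)^{n-2}$, we have $u\ne0$ and
\[
\frac{cp}{nm}\le\frac{\|b\|_2^2}{\|u\|_2^2}\le\frac{Cp}{nm},\qquad \|d\|_2^2\le\frac{Cp}{nm}R^2 .
\]
Choose $q\ge0$ with $\P(|u_0|>q)\le\alpha/32\le\P(|u_0|\ge q)$. By Chebyshev's inequality, at least $\alpha k/64$ entries of $u$ have modulus at least $q$, except with probability $C_\alpha/n$. We thus have an event $A$ with $\P(A^c)\le C_\alpha/m+\P(u_0=0)^{n-2}$ on which $b\ne0$ and
\begin{equation}\label{eq:good}
\eta\le\frac{C|R|}{\|u\|_2},\qquad\|b\|_2\le\frac{C\|u\|_2}{\sqrt m},\qquad q\le\frac{C_\alpha\|u\|_2}{\sqrt n}.
\end{equation}

Next we bound $\theta_a$ on $A$. Let $N=(N_1,N_2)$ be the orthonormal coordinates of the projection of $x_0$ on a plane containing $b$ and $d$, with $N_1=x_0'b/\|b\|_2$. The density of $r=u_0-\|b\|_2N_1$ is at most $1/(2\|b\|_2)$, so $G(I)\le\eta\|N\|_2/2$. Moreover, $t\in I$ implies $|N_1-(u_0-t)/\|b\|_2|\le\eta\|N\|_2$. Within the annulus $j-1<\|N\|_2\le j$, this confines $N$ to a set of area at most $4\eta j^2$. Summing over the annuli gives
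\begin{equation}\label{eq:thetaG}
\theta_a\le\sum_{j\ge1}j^2e^{-(j-1)^2/2}\,\eta\,\I\{w\le j\eta\}.
\end{equation}

For a suitable $C_\alpha$, we have $\P_0(|r|>q+C_\alpha\|b\|_2)\le\alpha/16$. In the central case, \eqref{eq:central} therefore gives $|R|\le q+C_\alpha\|b\|_2$, and \eqref{eq:good} gives $\eta\le C_\alpha m^{-1/2}$. Since $W$ is uniform, \eqref{eq:thetaG} shows that this case contributes at most $C_\alpha/m$ to $\E[\theta_a\I_A]$. In the non-central case, $w\ge\alpha/8$, so on $A$,
\[
\theta_a\le C_\alpha(1\wedge\eta^2)\le C_\alpha\Big(\frac{u_*^2}{u_*^2+\|u\|_2^2}+\frac{(x'b)^2}{m\|b\|_2^2}\Big).
\]
With the convention $0/0=0$, the first fraction has mean at most $1/(k+1)$ by exchangeability, and the second has mean at most $1/m$. Thus $\chi(a)\le C_\alpha/m+\P(u_0=0)^{n-2}$, and Proposition~\ref{prop:key} gives (i).

\subsubsection{The lower bound}

Now let $X$ be the full design matrix, and let $\hat u$ be the vector of ordinary residuals. Its length $\ell$ satisfies $\ell^2\sim\chi_m^2$ and is independent of $(X,\hat\beta,\hat u/\ell)$. Condition on this triple. Since $\tilde u_i=\hat u_i/(1-x_i'(X'X)^{-1}x_i)$, the quantiles are proportional to $\ell$. The coverage therefore has the form
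\[
\Psi(\ell)=\Phi(a_2\ell)-\Phi(a_1\ell)
\]
with fixed $a_1\le a_2$, where $\Phi$ is the standard normal distribution function.

Let $\kappa=\min(\alpha,1/2-\alpha)/2$, and suppose that $|\Psi(\ell)-(1-\alpha)|\le\kappa$ for some $\ell$. Then $\Psi(\ell)\in[1/2+\kappa,1-\kappa]$. In particular $a_1<0<a_2$, so $\Psi$ is increasing. With $v=\ell\min(-a_1,a_2)$, we have $2\Phi(v)-1\le\Psi(\ell)\le\Phi(v)$. This confines $v$ to a compact subset of $(0,\infty)$ that depends only on $\alpha$, and hence $\ell\Psi'(\ell)\ge v\Phi'(v)\ge c_\alpha$.

Consequently, for $s\le\kappa$, the values of $\log\ell$ with $|\Psi(\ell)-(1-\alpha)|\le s$ form an interval of length at most $C_\alpha s$. By Stirling's formula, the density of $\log\ell$ is at most $C\sqrt m$. So with $s=c_\alpha m^{-1/2}$, the coverage error exceeds $s$ with probability at least $1/2$. \qed

\subsection{Auxiliary results}\label{sec:aux}

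\begin{proof}[Proof of Lemma~\ref{lem:move}]
For (a), choose $t$ with $G^+(t-)\le a\le G^+(t)$, and put $a'=G(t-)$. Let
\[
L=\{t\in I,\ G(I)\ge w/2\},\qquad\theta'=\P_0(L,\ r<t),\qquad\theta''=\P_0(L,\ r\ge t).
\]
The event $\{r<t\le r^+\}$ has probability at least $G(t-)-G^+(t-)\ge a'-a$. On this event, $t\in I$ and $G(I)\ge a'-V\ge0$, so either $L$ occurs or $V\in(a'-w/2,a']$. Since $V$ is uniform,
\[
a'\le a+\theta'+w/2 .
\]
Now suppose that $V\ge a+w$ and $V^+<a$. The latter implies $r^+\le t$. If $V>a'+w/2$, then $r\ge t$ and $G(I)\ge V-a'>w/2$, so $L\cap\{r\ge t\}$ occurs. Otherwise, $a+w\le V\le a+w+\theta'$. Hence
\[
\P_0(V\ge a+w,\ V^+<a)\le\theta''+\theta'\le\theta_a .
\]
Reversing the signs of all residuals, and replacing $(\xi,a)$ by $(1-\xi,1-a)$, gives the same bound for $\P_0(V\le a-w,\ V^+>a)$. As $\P_0(V=a)=\P_0(V^+=a)=0$, this proves (a).

For (b), let $W\le a$ and $G^+(R)\ge a+s$. The event $\{r^+\le R,\ V>a\}$ has probability at least $s$. On this event $V>W$, so $r\ge R$. Therefore $R\in I$, and $G(I)\ge G(r)-G(R-)\ge V-W\ge w$. This shows that $\theta_a\ge s$. The other case follows by reflection.
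\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
Fix $s=2^{-L}$ with an integer $L\ge4$, and let $A_s=\{\max(D,D')\le16s\}$. For $a$ in the grid $\{0,s,2s,\dots,1\}$, put
\[
\phi_a(u)=1\wedge\frac{(a-u)_+}{s},\qquad Z(a)=\frac1m\sum_{i=1}^m\big(\phi_a(U_i)-\phi_a(U_i')\big).
\]
Then $Z(0)=0$. Since $\I\{u\le a-s\}\le\phi_a(u)\le\I\{u\le a\}$, we have
\begin{equation}\label{eq:DZ}
D\le D'+2s+\max_a|Z(a)| .
\end{equation}

\emph{Step 1: a product bound.} This step adapts the fixed point argument of \citet{NN}. The functions $\phi_a$ are steep, so we replace the uniform Lipschitz bound used there by a bound on the total oscillation, which holds on $A_s$.

Take grid points $b<a$, and put $\phi=\phi_a-\phi_b$ and $h_i=\phi(U_i)-\phi(U_i')\in[-1,1]$. On $A_s$, an interval of length $\ell$ contains at most $2m(\ell+32s)$ of the $2m$ points $U_i,U_i'$. As $0\le\phi\le\I_{[b-s,a]}$, this gives
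\[
\sum_ih_i^2\le mv,\qquad\text{where } v=2(a-b+33s).
\]
Let $o_i(t)$ be the sum, over $u\in\{U_i,U_i'\}$, of $\sup_{|u'-u|\le t}|\phi(u')-\phi(u)|$. Each of $\phi_a$ and $\phi_b$ contributes at most $1\wedge(t/s)$ to this supremum, and only for $u$ in an interval of length $s+2t$. So on $A_s$,
\begin{equation}\label{eq:osc}
\sum_io_i(t)\le4m\,(33s+2t)\,\big(1\wedge(t/s)\big)\le140\,mt .
\end{equation}

Let $0<\lambda\le\lambda_0:=\min\{1/2,\ 1/(2300m\omega)\}$, and let $\xi_1,\dots,\xi_m$ be independent and uniform on $[-1,1]$. Put $k_i=\phi(u_i^+)-\phi(u_i^-)$, so that $h_i=\sg_ik_i(\sg)$. Call a vertex $\sg$ a \emph{fixed point} if $\sg_i(\lambda k_i(\sg)-\xi_i)\ge0$ for all $i$. This has probability $2^{-m}\prod_i(1+\lambda h_i)$. Given that $\sg$ is a fixed point, the $\xi_i$ are independent, and each is uniform on an interval of length at least $1/2$ with endpoint $\lambda k_i(\sg)$.

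Suppose that $\sg\in A_s$, and that $\sg'$ is a second fixed point at Hamming distance $j$. For each of the $j$ coordinates in which they differ, $\xi_i$ lies between $\lambda k_i(\sg)$ and $\lambda k_i(\sg')$. Hence at least $j$ of the conditionally independent events $\{|\xi_i-\lambda k_i(\sg)|\le\lambda o_i(j\omega)\}$ occur. These events do not depend on $\sg'$, and by \eqref{eq:osc} their conditional probabilities sum to at most $280\lambda m\omega j$. So a second fixed point exists with conditional probability at most
\[
\sum_{j\ge1}\frac{(280\lambda m\omega j)^j}{j!}\le\sum_{j\ge1}(280e\lambda m\omega)^j\le\sum_{j\ge1}3^{-j}=\frac12 .
\]
The events that $\sg$ is the only fixed point are disjoint for different $\sg$. Summing their probabilities over $\sg\in A_s$ yields
\[
\E\Big[\I_{A_s}\prod_i(1+\lambda h_i)\Big]\le2 .
\]

\emph{Step 2: increments.} The product bound also holds with $-\phi$ in place of $\phi$. For $y>0$, take $\lambda=\min\{\lambda_0,\sqrt{y/(mv)}\}$. Markov's inequality, together with $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, gives
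\begin{equation}\label{eq:bern}
\P\Big(A_s,\ |Z(a)-Z(b)|>2\sqrt{vy/m}+Cy(\omega+1/m)\Big)\le4e^{-y}.
\end{equation}

\emph{Step 3: chaining.} For $0\le j\le\lceil\log_2L\rceil$, consider the grid of mesh $\ell_j=\max(s,2^{-2^j})$. Link each of its points to the largest point of grid $j-1$ not exceeding it, where grid $-1$ is $\{0\}$ and $\ell_{-1}=1$. There are at most $2^{2^j}$ non-trivial links at level $j$, each with $v\le68\ell_{j-1}$. For $y\ge1$, apply \eqref{eq:bern} to these links with $2^jy$ in place of $y$. The exceptional probabilities sum to at most $Ce^{-y}$. Since $\sum_j(2^j\ell_{j-1})^{1/2}\le C$ and $\sum_j2^j\le4L$, we obtain
\[
\P\Big(A_s,\ \max_a|Z(a)|>Cy\big(m^{-1/2}+L\omega+L/m\big)\Big)\le Ce^{-y}.
\]
Put $s_0=m^{-1/2}+\omega\log(1/\omega)$. If $s\ge s_0$, then $m^{-1/2}+L\omega+L/m\le Cs_0$. For such $s$, \eqref{eq:DZ} gives
\[
\P(8s<D\le16s,\ D'\le s)\le Ce^{-cs/s_0}.
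\]
Every positive value of $D$ lies in $(8s,16s]$ for exactly one of our dyadic numbers $s$. If $s<s_0$, then $D\le16s_0$, and if $D'>s$, then $D\le16D'$. Therefore
\[
\E D\le16s_0+16\,\E D'+C\sum_{s\ge s_0}se^{-cs/s_0}\le C(s_0+\E D'),
\]
where the sum runs over dyadic $s$.
\end{proof}

\end{document}
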